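# Uniqueness of well-separated traveling vortex pairs with an arbitrary vorticity distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize the kinetic energy of a planar vortex pair over the rearrangements of an arbitrary nonnegative, compactly supported $L^p$ function, with prescribed impulse or prescribed speed. Once the ratio of separation to core radius exceeds an absolute constant, the maximizer is unique up to translation and the two problems have the same solutions. For $p>2$, each of these traveling waves is therefore orbitally stable. We also obtain sharp asymptotics that are uniform in the vorticity distribution.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, let $\Pi=\{x_2>0\}$, and put
$$G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|},\quad \mathcal Gv=\int_\Pi G(\cdot,y)v(y)\,dy,\quad E(v)=\frac12\int_\Pi v\,\mathcal Gv,\quad I(v)=\int_\Pi x_2v .$$
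Let $p>1$. Let $\varrho\in L^p(\mathbb R^2)$ be nonnegative, radial and nonincreasing, with $\{\varrho>0\}=B_R$ and $\int\varrho=\kappa$. Let $\mathcal R$ be the set of rearrangements of $\varrho$ on $\Pi$. It is contained in the convex, weakly compact set
$$\mathcal W=\Big\{v\ge0:\ \int_Av\le\int_{B_r}\varrho\ \text{ whenever }A\subset\Pi,\ |A|\le\pi r^2\Big\}.$$
Only competitors with $I(v)<\infty$ are considered. Traveling vortex pairs of the Euler equations are obtained by maximizing over $\mathcal R$ either $E-\lambda I$ (prescribed speed $\lambda$) or $E$ subject to $I=I_0$ (prescribed impulse).

### Previous results

Burton, Lopes Filho and Nussenzveig Lopes [7] proved existence, and stability of the *set* of maximizers, for small speed. Burton [6] did the same for large impulse. Wang [13, 14] showed that the maximizers have cores of bounded diameter and converge, after translation, to $\varrho$, and that $4\pi\lambda I/\kappa^2\to1$. In the main theorem of [14], the threshold depends on $\varrho$, these limits come without rates, and stability is again that of the whole set.

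Burton [6, §1] leaves three questions open:

1. Are the maximizers of either problem unique up to translation?
2. Do all maximizers of $E-\lambda I$ have the same impulse?
3. Does every maximizer with prescribed impulse maximize some $E-\lambda I$?

Uniqueness has been proved for particular vorticities:

- the Lamb dipole (Burton [5], Abe and Choi [1]);
- concentrated patches (Cao, Qin, Zhan and Zou [8]);
- maximizers of energy minus enstrophy, which have a linear vorticity function, near the Lamb dipole and at large impulse (Abe, Jeong, Qin and Zhan [2]).

Fine expansions for pairs constructed by perturbation are given in [9].

### The result

We answer all three questions affirmatively for well-separated pairs, for every $\varrho$.

**Theorem.** *There are absolute constants $\lambda_0,\varepsilon_0,C>0$, independent of $\varrho$ and $p$, with the following properties.*

**(a) Prescribed speed.** *For $0<\lambda\le\lambda_0\kappa/R$, the maximizers of $E-\lambda I$, over $\mathcal R$ or over $\mathcal W$, are exactly the horizontal translates of one compactly supported function $\zeta_\lambda\in\mathcal R$, even in $x_1$.*

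**(b) Prescribed impulse.** *The map $\lambda\mapsto I(\zeta_\lambda)$ is continuous and strictly decreasing, and its range contains $[\kappa R/\varepsilon_0,\infty)$. If $I_0=I(\zeta_\lambda)$, the maximizers of $E$ subject to $I=I_0$, over $\mathcal R$ or over $\mathcal W$, are exactly the horizontal translates of $\zeta_\lambda$.*

**(c) Stability of each wave.** *Let $p>2$ and $\|v\|_{\mathfrak X}=|I(v)|+\|v\|_1+\|v\|_p$. For each $\zeta_\lambda$ and $\eta>0$ there is $\delta>0$ as follows. If $\omega$ is an $L^p$-regular solution, $\omega(0)\ge0$ has compact support, and $\|\omega(0)-\zeta_\lambda\|_{\mathfrak X}<\delta$, then*
$$\inf_{a\in\mathbb R}\|\omega(t)-\zeta_\lambda(\cdot-a)\|_{\mathfrak X}<\eta\qquad\text{for all }t\ge0 .$$

**(d) Shape and speed.** *Put $h=I(\zeta_\lambda)/\kappa$ and $\varepsilon=R/h$. The stream function $\mathcal G\zeta_\lambda-\lambda x_2$ has a unique maximum point $x_*$, and $|x_*-ih|\le C\varepsilon^2R$. For every $0<r\le R$, its superlevel set of area $\pi r^2$ is bounded by a curve*
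$$x_*+r\sqrt{1+q_r(\theta)}\,e^{i\theta},\qquad \|q_r\|_{C^1}\le C\varepsilon^2 .$$
*For $r=R$ this set is the core $\{\zeta_\lambda>0\}$. Moreover,*
$$\|\zeta_\lambda-\varrho(\cdot-x_*)\|_\alpha^\alpha\le C\varepsilon^2\|\varrho\|_\alpha^\alpha\quad(1\le\alpha\le p),\qquad \Big|\frac{4\pi h\lambda}{\kappa}-1\Big|\le C\varepsilon^4 .$$
*The ratio of the horizontal to the vertical chord of the core through $x_*$ is $1+Q\varepsilon^2+O(\varepsilon^{8/3})$, where $Q=Q(\varrho)\in[\frac14,\frac12]$. Thus the order $\varepsilon^2$ of the deformation is optimal for every $\varrho$.*

As in [6], an $L^p$-regular solution is a distributional solution of $\partial_t\omega+\operatorname{div}(\omega\nabla^\perp\mathcal G\omega)=0$ in $L^\infty_{\rm loc}([0,\infty);L^1\cap L^p(\Pi))$ that conserves $E$ and $I$. We make no claim about small impulse.

The profile may be unbounded and may have infinitely many jumps and plateaus. Because the threshold is absolute, the theorem also applies when the distribution is not known in advance. For example, a maximizer of an energy–Casimir functional at fixed impulse, over a class closed under rearrangement, maximizes $E$ among its own rearrangements with that impulse. If it is nonnegative, lies in $L^p$ with $p>2$, and has $\varepsilon\le\varepsilon_0$, it is therefore orbitally stable.

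### Method

A general profile can contain tight cores nested at many scales, and displacing such a core costs very little energy. We therefore work with the streamlines instead of inverting a linearized operator. Sections 3 and 4 show that all streamlines in the core are nearly circular, down to arbitrarily small scales. Section 5 describes a family of streamlines by their shapes and the *derivative* of their centers. In these variables the problem is uniformly convex, and $\varrho$ enters only as a weight.

Section 2 uses ideas of Burton [6] and Turkington [12]. Section 3 is the moving plane method in polarization form (see [3, 4]). Section 5 uses the method of prescribed level lines of Pólya and Szegő [11].

## 2. Existence and localization

By scaling, assume $\kappa=R=1$. Write
$$\lambda=\frac1{4\pi d},\qquad J=E-\lambda I,\qquad N(x)=-\frac1{2\pi}\log|x| .$$
Throughout, $d$ exceeds a large absolute constant. The constants $c$, $C$ and those in $O(\cdot)$ are absolute.

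Let $n=-d\varrho$, a positive measure on $(0,1]$. Then
$$\varrho=\int\mathbf 1_{B_s}\,dn(s),\qquad m(r):=\int_{B_r}\varrho=\pi\int\min(r,s)^2\,dn(s).\tag{2.1}$$
So $m$ is nondecreasing, $m(r)/r^2$ is nonincreasing, and $m(r)\ge r^2$ for $r\le1$.

For a bounded open set $\Omega$ let
$$E_\Omega(v)=\max_{u\in H^1_0(\Omega)}\int\big(vu-\tfrac12|\nabla u|^2\big).$$
This quadratic form increases with $\Omega$, and $E_\Omega\le E$ if $\Omega\subset\Pi$. Let $*$ denote symmetric decreasing rearrangement. The layer-cake formula gives $\int uv\le\int u^*\varrho$ for $u\ge0$ and $v\in\mathcal W$. Together with the Hardy–Littlewood and Pólya–Szegő inequalities, this gives, for $v\in\mathcal W$,
$$E_\Omega(v)\le E_{\Omega^*}(v^*),\qquad E_\Omega(v)\le e_0:=E_{B_1}(\varrho)=\tfrac12\int\varrho\,(N*\varrho)\quad\text{if }|\Omega|\le\pi.\tag{2.2}$$
From $|x-\bar y|\le|x-y|+2x_2$ and $1+2x_2/\ell\le(1+4d/\ell)e^{x_2/(2d)}$ we get
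$$2\pi G\le\log\Big(1+\frac{2x_2}{|x-y|}\Big),\qquad 2\pi(G-\lambda x_2)\le\log\Big(1+\frac{4d}{|x-y|}\Big).\tag{2.3}$$
The mean value property gives
$$\sup_{\mathcal W}J\ge J(\varrho(\cdot-id))=e_0+\frac{\log 2d-1}{4\pi}.\tag{2.4}$$
"Steiner symmetric" means even in $x_1$ and nonincreasing in $|x_1|$.

**Lemma 1.** *$J$ attains its maximum on $\mathcal W$. Every maximizer $\zeta$ lies in $\mathcal R$ and is Steiner symmetric after a horizontal translation. With $\psi=\mathcal G\zeta-\lambda x_2$, the following hold.*

1. *$\zeta=f(\psi)$ a.e., where $f(t)=\varrho\big(\sqrt{|\{\psi>t\}|/\pi}\big)$ is nondecreasing. The core is $\{\psi>\mu\}$ for some $\mu$ with $2\pi\mu\ge\log2d-1$, and $|\{\psi=t\}|=0$ for $t>\mu$. The function $\psi$ is continuous, and it is $C^1$ away from its maximum points.*
2. *For $t>0$, the set $D=\{\psi>t\}$ is relatively compact in $\Pi$. If $v\in\mathcal R$ equals $\zeta$ outside $D$, then $E_D(v)\le E_D(\zeta)$.*

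*Proof.* We may assume $p<2$. By (2.3), $\mathcal Gv\le C_\varrho+\log(1+2x_2)$ for $v\in\mathcal W$. The constant $C_\varrho$ is used only qualitatively. It follows that $I$ is bounded along a maximizing sequence $v_j$, and that $\{x_2>Z\}$ contributes uniformly little to $\int v_j\mathcal Gv_j$ when $Z$ is large.

The kernel $G$ is strictly decreasing in $|x_1-y_1|$. Apply the one-dimensional Riesz inequality and its equality case [10, Theorems 3.7 and 3.9] on pairs of horizontal lines. This shows that the $v_j$ may be taken Steiner symmetric, and that every maximizer is Steiner symmetric after translation.

If $v$ is Steiner symmetric, so is $\mathcal Gv$. Averaging over the segment from $(-x_1,x_2)$ to $x$ then gives
$$2\pi\mathcal Gv(x)\le\int_0^1\log\Big(1+\frac{2x_2}{\tau|x_1|}\Big)d\tau .$$
So $\{x_2\le Z,\ |x_1|>Z'\}$ also contributes uniformly little when $Z'$ is large. Along a subsequence, $v_j\rightharpoonup v$ in $L^p$. Since $G(x,\cdot)\in L^{p'}$, we have $\mathcal Gv_j\to\mathcal Gv$ pointwise and locally boundedly. Hence $v$ is a maximizer.

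Now let $\zeta$ be any maximizer. Then $\psi\in W^{2,p}_{\rm loc}$ is continuous on $\overline\Pi$ and vanishes on $\partial\Pi$. By the bounds above, $\{\psi>t\}\Subset\Pi$ for $t>0$. The function $(\psi-t)_+$ is the Dirichlet potential of $\zeta$ in this set. If the set has area at most $\pi$, then (2.2) gives
$$2J(\zeta)\le\int\zeta\psi\le t+\int\zeta(\psi-t)_+\le t+2e_0 .$$
By (2.4), the number $\mu=\inf\{t>0:|\{\psi>t\}|\le\pi\}$ satisfies $2\pi\mu\ge\log2d-1$.

Choose $A$ of area $\pi$ with $\{\psi>\mu\}\subset A\subset\{\psi\ge\mu\}$. Choose $v\in\mathcal R$ carried by $A$ and ordered like $\psi$. Then $\int\psi v=\int(\psi_+)^*\varrho\ge\int\psi\zeta$. The identity
$$J(v)-J(\zeta)=\int\psi(v-\zeta)+E(v-\zeta)\tag{2.5}$$
and the positive definiteness of $E$ force $\zeta=v$. Since $\zeta=-\Delta\psi$ vanishes a.e. on each level set of $\psi$, each level set meets $A$ in a null set. This gives the assertions on $f$ and $\mu$. Away from the maximum points, $f(\psi)$ is locally bounded, so $\psi$ is $C^1$ there.

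For assertion 2, (2.5) gives
$$0\ge\int_D(\psi-t)(v-\zeta)+E_D(v-\zeta)=E_D(v)-E_D(\zeta).\qquad\square$$

From now on $\zeta$ is a Steiner symmetric maximizer and $h=I(\zeta)$. Its centroid is $ih$.

**Lemma 2.** *We have $\operatorname{supp}\zeta\subset B_C(ih)$ and $d/2\le h\le2d$.*

*Proof. Horizontal extent.* If $|x_1|\ge20$, Steiner symmetry and (2.3) give
$$2\pi\psi(x)\le\int_0^1\log\Big(1+\frac d{5\tau}\Big)d\tau\le\log\frac d4+1<\log 2d-1 .$$
So the core lies in $\{|x_1|<20\}$.

*Most of the mass is concentrated.* Put $\ell=\max(1,|x-y|/2)$ and $\eta=(x_2+y_2)/(2d)$. Then
$$\log\frac1{|x-y|}=\log_+\frac2{|x-y|}-\log2-\log\ell,\qquad |x-\bar y|\le2\ell+2d\eta .$$
Apply the Riesz inequality to the $\log_+$ term and use (2.4). This yields
$$0\le\iint\Big[\log\Big(\frac1d+\frac\eta\ell\Big)+1-\eta\Big]\zeta(x)\zeta(y)\,dx\,dy .$$
The bracket is always at most $1/d$. It is at most $-c$ if $\ell\ge2$ or $|\eta-1|\ge1/4$. By Fubini's theorem there is a point $x^0$ of the core with
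$$|x_2^0-d|\le d/4+2,\qquad\int_{B_4(x^0)}\zeta\ge1-C/d .$$
Hence there is an absolute $C_0\ge1$ such that, for $2\pi t=\log d-C_0$, the set $D=\{\psi>t\}$ contains both $B_{50}(x^0)$ and the core.

*Vertical extent.* Let $8\le Z\le d/4$. Let $\nu$ be the uniform probability measure on a unit segment, or on a set of area $\pi$, contained in $\Pi\cap\{|x_2-x^0_2|\ge Z\}$. The integral $\int\log(1+4d/|x-y|)\,d\nu(x)$ is at most $\log d+C$ for every $y$. It is at most $\log(d/Z)+C$ for $y\in B_4(x^0)$. So, for a large absolute $Z$,
$$2\pi\int\psi\,d\nu\le\log d+C-\tfrac12\log Z<2\pi t .$$

Take segments on the $x_2$-axis and use Steiner symmetry. We find two horizontal lines on which $\psi<t$, one above and one below $x^0$, at distances in $[Z,Z+1]$ from it. They split $D$ into the part $D''$ between them and the rest $D'$. Taking sets of area $\pi$ shows that $|D'|<\pi$.

Suppose $\zeta'=\zeta\mathbf 1_{D'}\ne0$. The disc $B=B_1(22+ix_2^0)\subset D''$ carries no vorticity. Let $\xi$ be the radial decreasing rearrangement of $\zeta'$ about the center of $B$. Then $v=\zeta\mathbf 1_{D''}+\xi\in\mathcal R$. By positivity of the Green function, (2.2) and $|D'|<|B|$,
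$$E_D(v)\ge E_{D''}(\zeta)+E_B(\xi)>E_{D''}(\zeta)+E_{D'}(\zeta')=E_D(\zeta).$$
This contradicts Lemma 1. So the core lies within distance $C$ of $x^0$. $\square$

**Centered coordinates.** Move the origin to the centroid. Stationarity of $J$ under vertical translation gives
$$\frac1d=\iint\operatorname{Re}\frac1{h+(x-\bar y)/(2i)}\,\zeta(x)\zeta(y)\,dx\,dy .\tag{2.6}$$
The linear term in the expansion of the kernel integrates to zero, so $h=d+O(1/d)$. Also
$$\psi=N*\zeta+g,\qquad g(x)=\frac1{2\pi}\int\log|2ih+x-\bar y|\,\zeta(y)\,dy-\lambda(x_2+h).\tag{2.7}$$
Taylor expansion gives
$$\Big|D^k\Big(g-\frac{\operatorname{Re}x^2}{16\pi d^2}\Big)\Big|\le\frac{C(1+|x|)^{3-k}}{d^3}\qquad(|x|\le d/2,\ k=1,2,3).\tag{2.8}$$
Set $L=\sqrt d$. Since $\zeta$ has no dipole moment,
$$\psi(L\,\cdot)=N+\text{const}+O(1/d)\quad\text{in }C^3(\{1/10\le|x|\le10\}).\tag{2.9}$$

## 3. A reflection lemma

Call an open set of area $\pi r^2$ **$\delta$-round about $a$** if it equals
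$$\{a+\tau e^{i\theta}:0\le\tau<r\sqrt{1+q(\theta)}\}$$
for a periodic $C^1$ function $q>-1$ with $|q'|\le\delta$. Then $q$ has mean zero, so $|q|\le\pi\delta$.

**Lemma 3.** *There are absolute constants $\delta_0>0$ and $K\ge1$ as follows. Let $t>0$, and suppose $D=\{\psi>t\}$ has area $\pi r^2$ and is $\delta$-round about $a$, with $0<\delta\le\delta_0$. Then:*

1. *All maximum points of $\psi$, and all its critical points in $D$, lie within $K\delta r$ of $a$.*
2. *A superlevel set $D'\subset D$ of area $\pi s^2$ satisfies $B_{s-K\delta r}(a)\subset D'\subset B_{s+K\delta r}(a)$. If $s\ge K\delta r$, then $D'$ is $(K\delta r/s)$-round about $a$.*

*Proof.* Use coordinates in which $a=0$ and $r=1$. Then $D=\{\gamma<1\}$, where $\gamma(x)=|x|^2/(1+q(\arg x))$. The function $\gamma-|x|^2$ is $K_0\delta$-Lipschitz on $B_2$ for an absolute $K_0$.

Fix a unit vector $e$ and $\beta>K_0\delta$. Let $x'$ be the reflection of $x$ in the line $\{x\cdot e=\beta\}$. If $x\in\overline D$ and $x\cdot e>\beta$, then $|x|^2-|x'|^2=2\beta|x-x'|$. Hence $\gamma(x')<\gamma(x)$, and $x'\in D$.

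Let $u=(\psi-t)_+$, extended by zero. Define $\tilde u(x)=\max(u(x),u(x'))$ where $x\cdot e\le\beta$, and $\tilde u(x)=\min(u(x),u(x'))$ elsewhere. Then $\tilde u\in H^1_0(D)$ is equimeasurable with $u$ and has the same Dirichlet integral. So $\tilde\zeta=f(t+\tilde u)$ is a rearrangement of $\zeta$ on $D$, and Lemma 1 gives
$$E_D(\tilde\zeta)\ge\int_D\big(\tilde\zeta\tilde u-\tfrac12|\nabla\tilde u|^2\big)=E_D(\zeta)\ge E_D(\tilde\zeta).$$
Equality holds, so $-\Delta\tilde u=f(t+\tilde u)$ in $D$.

Let $\Sigma=\{x:x\cdot e<\beta,\ x'\in D\}\subset D$. Since $f$ is nondecreasing, the function
$$|u(x)-u(x')|=\tilde u(x)-\tilde u(x')$$
is superharmonic in $\Sigma$. Each component of $\Sigma$ has a boundary point off the line, and there $u(x)>0=u(x')$. The strong maximum principle therefore gives $u(x)>u(x')$ throughout $\Sigma$.

In particular, no point with $|x|>K_0\delta$ is a maximum point, so $\psi$ is $C^1$ near such points. Hopf's lemma gives
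$$\partial_e\psi(x)<0\qquad\text{whenever }x\in D,\ x\cdot e>K_0\delta .$$
Thus, at points of $D$ with $|x|>K_0\delta$, the vector $-\nabla\psi(x)$ is nonzero and makes an angle at most $\arcsin(K_0\delta/|x|)$ with $x$.

If $x\in D$ and $|y|<|x|-2K_0\delta$, the bisector of $x$ and $y$ has distance greater than $K_0\delta$ from the origin. Hence $\psi(y)>\psi(x)$. Comparing areas gives $B_{s-2K_0\delta}\subset D'\subset\overline B_{s+2K_0\delta}$. If $s\ge10K_0\delta$, the angle bound shows that $\partial D'$ is a $C^1$ radial graph with $|q'|\le10K_0\delta/s$. Take $K=\max(1,10K_0)$. $\square$

By (2.9), $\psi$ has a level curve near $|x|=5L$ that bounds a $C/d$-round set. Its level is $(4\pi)^{-1}\log d+O(1)>0$. This set is the entire superlevel set, because $\psi$ is superharmonic inside the curve and would be harmonic in any other component. Lemma 3 therefore applies with $\delta r\le Cd^{-1/2}$.

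Together with Lemma 1, this shows that all higher level sets are null. So for each $0<r\le4L$ there is a superlevel set $D_r$ of area $\pi r^2$, and
$$\zeta=\int\mathbf 1_{D_s}\,dn(s).\tag{3.1}$$
Fix a maximum point $x_*$. It lies within $Cd^{-1/2}$ of the centroid, and the core $D_1$ is $Cd^{-1/2}$-round about $x_*$.

## 4. Roundness at every scale

In this section the origin is at $x_*$, and $q_s$ describes $D_s$ about this point. Let $\mathbb P$ be the projection onto the Fourier modes $|k|\ge2$; it is bounded on $L^\infty$. Let $T_{r,s}$ be the Fourier multiplier that vanishes for $|k|\le1$ and, for $|k|\ge2$, equals
$$\frac1{|k|}\Big(\frac sr\Big)^{|k|}\quad(s\le r),\qquad\frac1{|k|}\Big(\frac rs\Big)^{|k|-2}\quad(s\ge r).$$
Then
$$\|T_{r,s}F\|_2\le\tfrac12\min(1,s/r)^2\|\mathbb PF\|_2,\qquad\|T_{r,s}F\|_\infty\le C\min(1,s/r)^2\|\mathbb PF\|_2.\tag{4.1}$$
By (2.1),
$$d\nu_r(s)=\frac{\pi\min(r,s)^2}{m(r)}\,dn(s)$$
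is a probability measure. This fact and the factor $\frac12$ in (4.1) make the estimates independent of $\varrho$.

**Lemma 4.** *Let $0<r\le1$ and $d^{-2}\le\delta\le\delta_1$, where $\delta_1$ is a small absolute constant. Suppose $D_s$ is $\delta$-round about $0$ for all $s\in[r,1]$. Then, uniformly in $\theta$,*
$$\nabla\psi=-\frac{m(r)}{2\pi r}\big(e^{i\theta}+O(\delta^{1/2})\big)\quad\text{on }\partial D_r,\tag{4.2}$$
$$\mathbb Pq_r'=\frac{r^2(\cos2\theta)'}{4m(r)d^2}+\int_{s\ge\delta^{2/3}r}T_{r,s}q_s'\,d\nu_r(s)+O(\delta^{4/3}).\tag{4.3}$$

*Proof.* Lemma 3, applied to $D_r$, controls the sets $D_s$ with $s<r$. Put $H_s=N*(\mathbf 1_{D_s}-\mathbf 1_{B_s})$. Let $\tilde H_s=H_s-\nabla H_s(0)\cdot x$ for $s>2r$, and $\tilde H_s=H_s$ otherwise. Let $\tilde g=g-\nabla g(0)\cdot x$. By (3.1), there is a vector $\ell$ such that
$$\psi=N*\varrho+\ell\cdot x+\tilde g+\int\tilde H_s\,dn(s).\tag{4.4}$$
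We evaluate derivatives at $x=r\sqrt{1+q_r(\theta)}\,e^{i\theta}$.

*The gradient.* We claim that
$$|\nabla\tilde H_s(x)|\le C\delta^{1/2}\min(r,s)^2/r .$$

- If $s>2r$, this follows from $|D^2H_s|\le C\delta$ on $B_{3s/4}$.
- If $r/2\le s\le2r$, it follows from $|\nabla H_s|\le C|D_s\triangle B_s|^{1/2}$.
- If $s<r/2$, the source of $H_s$ has mean zero, support in $B_{s+K\delta r}$, and $L^1$ norm at most $Cs\min(s,\delta r)$. So $|\nabla H_s(x)|\le Cs\min(s,\delta r)(s+\delta r)/r^2\le C\delta s^2/r$.

Also $|\nabla\tilde g(x)|\le Cr/d^2\le C\delta m(r)/r$ and $m(|x|)=m(r)(1+O(\delta))$. Hence
$$\nabla\psi(x)=\ell-\frac{m(r)}{2\pi r}\big(e^{i\theta}+O(\delta^{1/2})\big).$$
For every $\theta$, this vector is orthogonal to the unit tangent $ie^{i\theta}+O(\delta)$. Therefore $|\ell|\le C\delta^{1/2}m(r)/r$, and (4.2) follows.

*The angular derivative.* Apply $\partial_\theta=x_1\partial_2-x_2\partial_1$ to (4.4). It annihilates $N*\varrho$. Since $\psi$ is constant on $\partial D_r$,
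$$\partial_\theta\psi(x)=-\frac{q_r'}{2(1+q_r)}\,x\cdot\nabla\psi=\frac{m(r)}{4\pi}\big(q_r'+O(\delta^{3/2})\big).$$
The term $\partial_\theta(\ell\cdot x)$ is a first harmonic in $\theta$ plus $O(\delta^{3/2}m(r))$. By (2.8),
$$\partial_\theta\tilde g(x)=\frac{r^2(\cos2\theta)'}{16\pi d^2}+O(\delta^{3/2}r^2).$$

If $s<\delta^{2/3}r$, the source of $H_s$ lies in $B_{2\delta^{2/3}r}$, and
$$H_s(x)=\frac1{2\pi}\operatorname{Re}\sum_{k\ge1}\frac1{kx^k}\int y^k(\mathbf 1_{D_s}-\mathbf 1_{B_s})\,dy .$$
So $\partial_\theta H_s(x)$ is a first harmonic plus $O(\delta^{4/3}s^2)$.

If $s\ge\delta^{2/3}r$, then $D_s$ is $K\delta\max(1,r/s)$-round. Since rotations commute with convolution by $N$,
$$\partial_\theta H_s(x)=\frac{s^2}2\int_0^{2\pi}N(x-y)\,q_s'(\varphi)\,d\varphi,\qquad y=s\sqrt{1+q_s(\varphi)}\,e^{i\varphi}.$$
We replace $x,y$ by $re^{i\theta},se^{i\varphi}$ and estimate the error.

- If $s<r/2$, subtract $N(x)$ from the kernel, which is allowed because $\int q_s'=0$. The kernel becomes $N(1-y/x)$, and the replacement changes it by $O(\delta)$. The error is $O(s^2\delta^2r/s)=O(\delta^{4/3}s^2)$.
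- If $r/2\le s\le2r$, both distances are at least $cr|\theta-\varphi|$, with $|\theta-\varphi|$ measured on the circle. They differ by $O(\delta r)$. So the kernel changes by at most $\log(1+C\delta/|\theta-\varphi|)$, and the error is $O(\delta^{3/2}r^2)$.
- If $s>2r$, the kernel for $\partial_\theta\tilde H_s$ is obtained by removing the first-order Taylor polynomial at $x=0$. It equals $\frac1{2\pi}\operatorname{Re}\sum_{k\ge2}(x/y)^k/k$ and changes by $O(\delta r^2/s^2)$. The error is $O(\delta^2r^2)$.

On a mode $k\neq0$, the kernel $N(re^{i\theta}-se^{i\varphi})$ acts as multiplication by $\min(r/s,s/r)^{|k|}/(2|k|)$. So in all three cases
$$\mathbb P\big[\partial_\theta\tilde H_s(x)\big]=\tfrac14\min(r,s)^2\big(T_{r,s}q_s'+O(\delta^{4/3})\big).$$
Integrate against $dn$ and multiply by $4\pi/m(r)$ to obtain (4.3). $\square$

**Proposition 5.** *Every $D_r$ with $0<r\le1$ is $Cd^{-2}$-round about $x_*$.*

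*Proof.* Suppose $D_s$ is $\delta$-round about $0$ for all $s\in[r_0,1]$. Here $d^{-2}\le\delta\le\delta_2$, and $\delta_2$ is a small absolute constant. We show that $\delta$ can be improved.

*Modes $|k|\ge2$.* Put $\gamma=\delta^{1/7}$ and
$$A(s)=\min(1,s/r_0)^2\,\|\mathbb Pq_s'\|_2,\qquad M=\sup_{\gamma r_0\le s\le1}A(s).$$
By Lemma 3, $M$ is finite, and Lemma 4 applies at every $r\in[\gamma r_0,1]$ with $\delta'=K\delta/\gamma$ in place of $\delta$.

The radii occurring in (4.3) satisfy $s\ge(\delta')^{2/3}\gamma r_0\ge K\delta r_0$. For those with $s<\gamma r_0$, Lemma 3 gives $A(s)\le C\delta s/r_0\le C\delta^{8/7}$. Also
$$\min(1,r/r_0)\min(1,s/r)\le\min(1,s/r_0).$$
So (4.1) and (4.3) give $M\le\frac12M+C(\delta^{8/7}+d^{-2})$. Using (4.3) again, now with the second bound in (4.1), we get
$$\|\mathbb Pq_r'\|_\infty\le C(\delta^{8/7}+d^{-2})\qquad(r_0\le r\le1).$$

*The first mode.* For $r\in[r_0,1]$, define the vector $a$ by $a\cdot ie^{i\theta}=\frac r2(q_r'-\mathbb Pq_r')$. Then $|a|\le C\delta r$. The unit tangent $\mathbf t$ at $x\in\partial D_r$ satisfies
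$$(x-a)\cdot\mathbf t=\tfrac r2\,\mathbb Pq_r'+O(\delta^2r).$$
So $D_r$ is $C(\|\mathbb Pq_r'\|_\infty+\delta^2)$-round about $a$. Since the origin is a maximum point, Lemma 3 gives $|a|\le Cr(\|\mathbb Pq_r'\|_\infty+\delta^2)$. Therefore, for an absolute $C_1\ge1$,
$$\|q_r'\|_\infty\le C(\delta^{8/7}+d^{-2})\le\tfrac12\delta+C_1d^{-2}\qquad(r_0\le r\le1).$$

*Induction.* Iterating this improvement shows that $D_r$ is $2C_1d^{-2}$-round for $r\in[r_0,1]$. By Lemma 3, it is then $4KC_1d^{-2}$-round for $r\in[r_0/2,1]$. For large $d$ this constant is at most $\delta_2$, so the argument can be repeated with $r_0/2$. The case $r_0=1$ was established at the end of Section 3. $\square$

In particular, $\bigcap_rD_r=\{x_*\}$, so the maximum point is unique. By Lemma 3, $\psi$ has no other critical point in $D_{4L}$.

We now extend (4.2) beyond the core. We have $|D_s\triangle B_s|\le Cs^2/d^2$ for $s\le1$. Hence $|\nabla H_s|\le Cs/d$ everywhere, and $|\nabla H_s(x)|\le Cs^2/(d^2|x|)$ for $|x|\ge2s$. With (2.8), this gives
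$$|\nabla(\psi-N*\varrho)|\le\frac C{d|x|}\qquad(1/2\le|x|\le10L).$$
So for all $0<r\le4L$, the set $D_r$ is $C/d$-round and (4.2) holds with error $O(1/d)$.

Let $\Psi(r)$ be the value of $\psi$ on $\partial D_r$. The coarea formula gives $2\pi r=-\Psi'(r)\oint_{\partial D_r}|\nabla\psi|^{-1}ds$. Thus $r_\psi=\Psi^{-1}\circ\psi$ is $C^1$ on $D_{4L}\setminus\{x_*\}$, and
$$\nabla r_\psi(x)=\frac{x-x_*}{|x-x_*|}+O(1/d).\tag{4.5}$$

## 5. Convexity and uniqueness

### Streamline coordinates

Let $\sigma_1=\log L$. For $\sigma\le\sigma_1$ we parametrize $\partial D_{e^\sigma}$ as
$$X(\sigma,\theta)=a(\sigma)+e^\sigma Y,\qquad Y=\sqrt{1+w(\sigma,\theta)}\,e^{i\theta},\qquad\mathbb Pw=w .\tag{5.1}$$
The mean of $w$ vanishes because the area is $\pi e^{2\sigma}$. The center $a(\sigma)$ is chosen to remove the first mode, as follows.

For $|a-x_*|\le ce^\sigma$, solve $r_\psi(a+\tau e^{i\theta})=e^\sigma$ for $\tau=\tau(\theta;a,\sigma)>0$, and put $F(a,\sigma)=\int\tau^2e^{i\theta}d\theta$. By (4.5), $F$ is $C^1$, and
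$$\partial_aF=-2\pi e^\sigma\big(\mathrm{Id}+O(c+1/d)\big),\qquad F(x_*,\sigma)=O(e^{2\sigma}/d).$$
So $F(\cdot,\sigma)$ has a unique zero $a(\sigma)=x_*+O(e^\sigma/d)$, which is $C^1$ in $\sigma$. At this zero, $\tau$ and $\partial_\sigma\tau$ equal $e^\sigma(1+O(1/d))$, and $\partial_\theta\tau=O(e^\sigma/d)$. Hence $\partial_\sigma F=O(e^{2\sigma}/d)$. With $b=e^{-\sigma}a'(\sigma)$, we obtain
$$|w|+|w_\theta|+|w_\sigma|+|b|\le C/d .\tag{5.2}$$

Fix a small absolute $\delta_3$. Let $\mathcal U$ be the convex set of triples $z=(w,v,b)\in C^1(\mathbb T)\times C(\mathbb T)\times\mathbb R^2$ such that
$$\mathbb Pw=w,\qquad\mathbb Pv=v,\qquad |w|+|w_\theta|+|v|+|b|\le\delta_3 .$$
Put $\|z\|^2=\int(w_\theta^2+v^2)\,d\theta+|b|^2$. With $Y=\sqrt{1+w}\,e^{i\theta}$ and $\times$ the planar cross product, define
$$k_z=\frac{|Y_\theta|^2}{1+w+v/2+b\times Y_\theta},\qquad S(z)=\int_0^{2\pi}k_z\,d\theta,\qquad\Phi(z)=-\frac1{S(z)} .$$
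For a family (5.1), put $z(\sigma)=(w,w_\sigma,b)$. Then $k_z=|X_\theta|^2/(X_\sigma\times X_\theta)$. So if $u(X(\sigma,\theta))=U(\sigma)$, then
$$\int|\nabla u|^2=\int U'(\sigma)^2S(z(\sigma))\,d\sigma,\qquad|\nabla u|\,ds=|U'|\,k_z\,d\theta\ \text{ on each curve}.\tag{5.3}$$

**Lemma 6.** *On $\mathcal U$ we have $c\|\dot z\|^2\le\Phi''(z)[\dot z,\dot z]\le C\|\dot z\|^2$.*

*Proof.* The numerator of $k_z$ is $1+w+w_\theta^2/(4(1+w))$. Write the denominator as $1+y$. Then $\int y\,d\theta=0$ exactly, and the linear part of $y$ is $w+v/2+b\cdot e^{i\theta}$. So, up to cubic terms,
$$S=2\pi+\int\big(\tfrac14w_\theta^2-wy+y^2\big)=2\pi+\frac14\int\big[w_\theta^2-w^2+(w+v)^2\big]+\pi|b|^2 .$$
Since $\int w_\theta^2\ge4\int w^2$, this quadratic form is equivalent to $\|z\|^2$.

The integrand $k_z$ is a smooth function of $(\theta,w,w_\theta,v,b)$. Therefore, on $\mathcal U$,
$$S''(z)[\dot z,\dot z]=S''(0)[\dot z,\dot z]+O(\delta_3)\|\dot z\|^2,\qquad S'(z)\dot z=O(\delta_3)\|\dot z\| .$$
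The lemma follows from $\Phi''=S''/S^2-2(S')^2/S^3$. $\square$

Below, $m$ stands for $m(e^\sigma)$. By Hölder's inequality it decays exponentially as $\sigma\to-\infty$.

**Lemma 7.** *Let $z(\sigma)$ be associated with the maximizer $\zeta$. Let $\tilde w$ be $C^1$ and $\tilde b$ continuous, with $\tilde z=(\tilde w,\tilde w_\sigma,\tilde b)\in\mathcal U$ for all $\sigma\le\sigma_1$ and $\tilde w(\sigma_1,\cdot)=w(\sigma_1,\cdot)$. Then*
$$\int_{-\infty}^{\sigma_1}m^2\Phi(\tilde z)\,d\sigma\ge\int_{-\infty}^{\sigma_1}m^2\Phi(z)\,d\sigma .$$

*Proof.* Put $U(\sigma)=\Psi(e^\sigma)-\Psi(L)$. The flux of $-\nabla\psi$ through $\partial D_{e^\sigma}$ is $m$. So (5.3) gives $-U'S(z)=m$, and
$$2E_{D_L}(\zeta)=\int m^2/S(z)\,d\sigma .$$

Define $\tilde X$ by (5.1), using $\tilde w$ and $\tilde a(\sigma)=a(\sigma_1)-\int_\sigma^{\sigma_1}e^t\tilde b(t)\,dt$. The map $e^{\sigma+i\theta}\mapsto\tilde X(\sigma,\theta)$ has differential $\mathrm{Id}+O(\delta_3)$ and sends $\partial B_L$ onto $\partial D_L$. It therefore extends to a bi-Lipschitz map of $B_L$ onto $D_L$. The image of each $B_r$ has area $\pi r^2$. Hence $\tilde\zeta(\tilde X)=\varrho(e^\sigma)$ defines an element of $\mathcal R$ supported in $D_L$.

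Define $u\in H_0^1(D_L)$ by $u(\tilde X)=\int_\sigma^{\sigma_1}m/S(\tilde z)$. By (5.3) and an integration by parts,
$$\int|\nabla u|^2=\int\tilde\zeta u=\int m^2/S(\tilde z)\,d\sigma .$$
Thus $\int m^2/S(\tilde z)\le2E_{D_L}(\tilde\zeta)\le2E_{D_L}(\zeta)$, by Lemma 1. $\square$

### Proof of part (a)

Let $\zeta_0,\zeta_1$ be Steiner symmetric maximizers for the same $\lambda$. Write each in coordinates centered at its own centroid, and attach the index $j=0,1$ to the associated objects. Put
$$\Delta(\sigma)=z_1(\sigma)-z_0(\sigma),\qquad M=\min_{1\le\sigma\le2}\|\Delta(\sigma)\| .$$

**Step 1: the outer streamlines control the inner ones.** Let $\chi(\sigma)\in[0,\frac12]$ be smooth, with $\chi=\frac12$ for $\sigma\le\sigma_1-1$, $\chi(\sigma_1)=0$ and $|\chi'|\le1$. Add $\chi\cdot(w_1-w_0,\,b_1-b_0)$ to $(w_0,b_0)$, and subtract it from $(w_1,b_1)$. By (5.2), both results are admissible in Lemma 7. Their triples are $z_0+y$ and $z_1-y$, where
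$$y=\chi\Delta+(0,\chi'(w_1-w_0),0),\qquad\|y\|\le C\|\Delta\| .$$
By Lemma 6, the quantity
$$\Phi(z_0+y)+\Phi(z_1-y)-\Phi(z_0)-\Phi(z_1)$$
is always at most $C\|\Delta\|^2$. It is at most $-c\|\Delta\|^2$ for $\sigma\le\sigma_1-1$, where $y=\Delta/2$. By Lemma 7, its integral against $m^2d\sigma$ is nonnegative. Since $m=1$ for $\sigma\ge0$,
$$M^2\le\int_{-\infty}^{\sigma_1-1}m^2\|\Delta\|^2\,d\sigma\le C\int_{\sigma_1-1}^{\sigma_1}\|\Delta\|^2\,d\sigma.\tag{5.4}$$

**Step 2: $M$ controls the harmonic moments.** Choose $\sigma\in[1,2]$ with $\|\Delta(\sigma)\|=M$. If $F$ is harmonic near $\overline B_8$, Green's formula on $D_{e^\sigma}$ and (5.3) give
$$\int F\zeta_j=\int_0^{2\pi}F(a_j+e^\sigma Y_j)\,\frac{k_{z_j}}{S(z_j)}\,d\theta .$$
The functions $Y_0,Y_1$ differ by at most $CM$ in $L^2(d\theta)$. The same holds for the two densities $k_{z_j}/S(z_j)$. Taking $F(x)=x$, for which the left side vanishes, gives $|a_1-a_0|\le CM$.

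Affine functions integrate to zero against $\zeta_1-\zeta_0$. Subtracting the affine Taylor polynomial of $F$, we conclude that
$$\Big|\int F(\zeta_1-\zeta_0)\Big|\le CM\sup_{B_8}|D^2F| .\tag{5.5}$$

The kernel in (2.6) is harmonic in each variable, with second derivatives $O(d^{-3})$. Its derivative in $h$ is $-d^{-2}(1+O(1/d))$. Subtract the identities (2.6) for $j=0,1$ and apply (5.5) in each variable. This gives
$$|h_1-h_0|\le CM/d .\tag{5.6}$$

**Step 3: the moments control the outer streamlines.** For $L/10\le|x|\le10L$ and $k=1,2,3$, formulas (2.7), (5.5) and (5.6) give
$$|D^k(\psi_1-\psi_0)|\le CM\big(L^{-k-2}+d^{-k-2}\big).$$
Put $\phi_j=\psi_j(L\,\cdot)-\psi_j(L)$. On the annulus in (2.9), both functions are within $C/d$ of $N$ in $C^3$, and
$$\|\phi_1-\phi_0\|_{C^3}\le CM/d .$$

For $\sigma\in[\sigma_1-1,\sigma_1]$, the triple $z_j(\sigma)$ is recovered from $\phi=\phi_j$ in two steps. First solve $\phi(a+\tau e^{i\theta})=t$ for $\tau=\tau(\theta;a,t)$. Then solve
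$$\int\tau^2d\theta=2\pi e^{2(\sigma-\sigma_1)},\qquad\int\tau^2e^{i\theta}d\theta=0$$
for $(t,a)$. Both steps are nondegenerate at $\phi=N$, $a=0$. The Jacobian of the second is block diagonal there, with blocks $-8\pi^2\tau^2$ and $-2\pi\tau\,\mathrm{Id}$.

So the implicit function theorem applies, with uniform bounds, along the segment from $\phi_0$ to $\phi_1$. Differentiating the equations along this segment, and once more in $\theta$ or $\sigma$, gives
$$\|\Delta(\sigma)\|\le C\|\phi_1-\phi_0\|_{C^3}\le CM/d\qquad(\sigma_1-1\le\sigma\le\sigma_1).\tag{5.7}$$

**Conclusion.** By (5.4) and (5.7), $M^2\le CM^2/d^2$. Hence $M=0$ once $d$ exceeds an absolute constant. The same two inequalities then give $\Delta=0$ on $(-\infty,\sigma_1-1]$. So $w_0=w_1$ there, and $a_1-a_0$ is constant.

By (3.1), $\zeta_1$ is a translate of $\zeta_0$. By (5.6), their centroids in $\Pi$ coincide. Thus $\zeta_0=\zeta_1$. Together with Lemma 1, this proves (a). $\square$

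## 6. Proof of parts (b), (c) and (d)

**Part (b).** If $v\in\mathcal W$ and $I(v)=I(\zeta_\lambda)$, then
$$E(v)-E(\zeta_\lambda)=J(v)-J(\zeta_\lambda)\le0 .$$
By (a), equality holds only for horizontal translates of $\zeta_\lambda$. This identifies the maximizers with prescribed impulse. It also shows that $I(\zeta_\lambda)=I(\zeta_{\lambda'})$ implies $\zeta_\lambda=\zeta_{\lambda'}$, and then $\lambda=\lambda'$ by (2.6).

Suppose $\lambda_j\to\lambda$ in $(0,\lambda_0]$. By Lemma 2, the $\zeta_{\lambda_j}$ are supported in a fixed compact set, and $E$ and $I$ are weakly sequentially continuous on such functions. Hence each weak limit maximizes $E-\lambda I$ over $\mathcal W$. By (a), $I(\zeta_{\lambda_j})\to I(\zeta_\lambda)$.

So $\lambda\mapsto I(\zeta_\lambda)=d+O(1/d)$ is continuous and injective, and tends to infinity as $\lambda\to0$. It is therefore strictly decreasing. Its range contains $[1/\varepsilon_0,\infty)$ with $1/\varepsilon_0=1+(4\pi\lambda_0)^{-1}$.

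**Part (c).** We use Burton's stability theorem [6, Theorem 2]. Let $p>2$, and let $\Sigma$ be the set of maximizers of $E$ over the weak $L^p$ closure of $\mathcal R$, subject to $I=I_0$. Suppose $\emptyset\ne\Sigma\subset\mathcal R$. Then for each $\eta>0$ there is $\delta>0$ as follows: an $L^p$-regular solution with nonnegative, compactly supported initial datum within $\mathfrak X$-distance $\delta$ of $\Sigma$ stays within distance $\eta$ of $\Sigma$.

The weak closure of $\mathcal R$ lies in $\mathcal W$. So by (b), for $I_0=I(\zeta_\lambda)$ the set $\Sigma$ consists of the horizontal translates of $\zeta_\lambda$. This proves (c).

**Part (d).** We have $\varepsilon=d^{-1}(1+O(d^{-2}))$. The statements about the streamlines and the uniqueness of $x_*$ were proved in Section 4.

Let $\varrho_*=\varrho(\cdot-x_*)$. Since $|D_s\triangle B_s(x_*)|\le Cd^{-2}|B_s|$, the layer-cake formula gives
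$$\|\zeta-\varrho_*\|_\alpha^\alpha\le\|\zeta^\alpha-\varrho_*^\alpha\|_1\le Cd^{-2}\|\varrho\|_\alpha^\alpha .$$
The case $\alpha=1$ shows that $x_*$ lies within $Cd^{-2}$ of the centroid.

The kernel in (2.6) is the sum of $1/h$, a linear term that integrates to zero, and a remainder. The remainder is harmonic in each variable and has size $O(d^{-3}(|x|+|y|)^2)$. Replacing $\zeta$ by $\varrho_*$ in its integral costs $O(d^{-5})$. By the mean value property, the resulting integral is the value of the remainder at $(x_*,x_*)$, which is $O(d^{-7})$. Hence $1/d=1/h+O(d^{-5})$, that is,
$$4\pi h\lambda=1+O(\varepsilon^4).$$

Finally, apply (4.3) with $\delta=Cd^{-2}$. By (4.1) and Proposition 5, the integral may be extended to all $s\in(0,1]$ within the same error. Consider the operator
$$(F_s)_s\mapsto\Big(\int T_{r,s}F_s\,d\nu_r(s)\Big)_r .$$
By (4.1), it has norm at most $\frac12$ on bounded families in $L^2(\mathbb T)$, and it maps them boundedly to bounded families in $L^\infty(\mathbb T)$. Summing the Neumann series and integrating in $\theta$, we obtain
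$$\mathbb Pq_r=d^{-2}Q(r)\cos2\theta+O(d^{-8/3}),$$
where $Q(\cdot)$ is the unique bounded solution of
$$Q(r)=\frac{r^2}{4m(r)}+\frac12\int\min(1,s/r)^2\,Q(s)\,d\nu_r(s).$$
The first term on the right lies in $[0,\frac14]$ and equals $\frac14$ at $r=1$. So $Q:=Q(1)\in[\frac14,\frac12]$.

The first harmonic of $q_1$ cancels between opposite directions. The horizontal and vertical chords of $D_1$ through $x_*$ therefore have lengths $2+Qd^{-2}+O(d^{-8/3})$ and $2-Qd^{-2}+O(d^{-8/3})$. Their ratio is $1+Q\varepsilon^2+O(\varepsilon^{8/3})$. $\square$

## References

1. K. Abe, K. Choi, *Stability of Lamb dipoles*, Arch. Ration. Mech. Anal. 244 (2022).
2. K. Abe, I.-J. Jeong, G. Qin, W. Zhan, *A variational family of traveling vortex dipoles: transition, uniqueness, and stability*, arXiv:2609.17962.
3. T. Bartsch, T. Weth, M. Willem, *Partial symmetry of least energy nodal solutions to some variational problems*, J. Anal. Math. 96 (2005).
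4. F. Brock, A. Yu. Solynin, *An approach to symmetrization via polarization*, Trans. Amer. Math. Soc. 352 (2000).
5. G. R. Burton, *Uniqueness for the circular vortex-pair in a uniform flow*, Proc. Roy. Soc. London A 452 (1996).
6. G. R. Burton, *Compactness and stability for planar vortex-pairs with prescribed impulse*, J. Differential Equations 270 (2021), 547–572.
7. G. R. Burton, M. C. Lopes Filho, H. J. Nussenzveig Lopes, *Nonlinear stability for steady vortex pairs*, Comm. Math. Phys. 324 (2013).
8. D. Cao, G. Qin, W. Zhan, C. Zou, *Uniqueness and stability of traveling vortex pairs for the incompressible Euler equation*, Ann. PDE 11 (2025).
9. J. Dávila, M. del Pino, M. Musso, S. Parmeshwar, *Asymptotic properties of vortex-pair solutions for incompressible Euler equations in $\mathbb R^2$*, J. Differential Equations 408 (2024), 33–63.
10. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.
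11. G. Pólya, G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton Univ. Press, 1951.
12. B. Turkington, *On steady vortex flow in two dimensions I, II*, Comm. Partial Differential Equations 8 (1983).
13. G. Wang, *Asymptotic estimates for concentrated vortex pairs*, arXiv:2203.11800.
14. G. Wang, *On concentrated traveling vortex pairs with prescribed impulse*, arXiv:2205.13706.
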